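\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,bbm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathbbm{1}}

\begin{document}

\title{A proof that Gaussian attacks are optimal at fixed noise entropy against continuous-variable quantum key distribution with a Gaussian modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaussian attacks are known to be the optimal collective attacks against continuous-variable quantum key distribution with a Gaussian modulation once the variance of the noise is fixed. In this paper, we prove that they remain optimal in the much larger class of attacks with the same noise \emph{entropy}. The result holds for coherent states with homodyne or heterodyne detection, at any loss, and for attacks which are coherent over blocks of any length. We also show that, at fixed variance, the Gaussian attack is the only optimal one, and that any departure of the data from a Gaussian law raises the asymptotic key rate by an explicit amount. In particular, almost the full key rate can be certified on some channels whose covariance matrix certifies no key at all. The proof relies on a symmetry of the protocol in phase-space.
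\end{abstract}

\maketitle

\section{Introduction}

With quantum key distribution (QKD), two remote users, Alice and Bob, can grow a secret key whose security does not depend on the computing power of the eavesdropper, Eve \cite{SBC09}. The first protocols used discrete variables. For BB84, the asymptotic key rate is governed by a single quantity, the entropy of the errors between Alice's and Bob's strings \cite{SP00}.

Continuous-variable protocols use the quadratures of light instead. In the protocol of Grosshans and Grangier (GG02) \cite{GG02,GVW03}, Alice sends a coherent state whose mean quadratures $X=(X_q,X_p)$ are independent centered Gaussian variables. Bob picks a basis $\theta\in\{q,p\}$ uniformly at random, obtains a value $Y$ by homodyne detection, and announces $\theta$. In the no-switching variant \cite{WLB04}, he measures both quadratures by heterodyne detection. We consider reverse reconciliation, where the key is extracted from $Y$.

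The security analysis of both protocols rests on the optimality of Gaussian attacks: among collective attacks with a given covariance matrix, the Gaussian one gives Eve the most information \cite{GC06,NGA06,WGC06}. Leverrier and Grangier proposed to derive this fact from the invariance of GG02 under passive interferometers \cite{LG10}. Later work dealt with general attacks \cite{RC09} and, for heterodyne detection, with composable finite-size security \cite{lev15,lev17}, most recently without active symmetrization \cite{lev26}. This last proof bounds Eve's information with one quadratic statistic, essentially the variance of the error between Bob's data and a suitable multiple of Alice's. In all these works, Eve's information is controlled by second moments, and the limiting rate is at best that of the Gaussian state with the observed covariance matrix.

A variance is a crude description of a noise. A few large outliers can make it arbitrarily large while leaving almost all the data untouched. Grosshans and Cerf already noticed that an entropy can guarantee security where a variance cannot \cite{GC04}. Their entropic bound concerns squeezed states and an eavesdropper who measures her system before the reconciliation; for coherent states, they had to return to the covariance matrix. Uncertainty relations with a quantum memory remove the restriction on Eve \cite{FFB12,FBT14}, but they are also designed for squeezed states and are tight only for infinite squeezing. Numerical methods developed for discrete modulations can handle constraints beyond the covariance matrix \cite{LUL19,KGB26}, but do not give a closed-form bound.

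Our goal here is to replace the variance by the entropy in the optimality theorem itself. We prove a family of explicit inequalities between Eve's uncertainty on $Y$ and differential entropies of the classical data, each of them saturated by a Gaussian attack. To our knowledge, no tight bound of this kind was known for coherent-state protocols.

As in Ref.~\cite{LG10}, the proof uses a symmetry in phase-space. We combine it with the doubling argument of Lieb \cite{lie90}, in the entropic form due to Geng and Nair \cite{GN14}, and with an order of conditioning that mirrors the tensorization of the Hausdorff--Young inequality \cite{bec75}. The theorem of Refs.~\cite{GC06,NGA06} is used in one step. Related results on Gaussian optimizers concern the Wehrl entropy \cite{dep18}, scale-invariant Brascamp--Lieb inequalities \cite{DT21} and the entropy photon-number inequality \cite{OAI26}. Our Lemma \ref{global} has the same form as a recent criterion of Gao and Adesso \cite{GA26}, which is proved by another method and concerns the output entropy of one Gaussian channel. Here we need two incompatible measurements, and conditional entropies of their outcomes.

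\section{An entropic security bound against collective attacks}
\label{main}

We use natural logarithms and shot-noise units. Let $V_A>0$ be the variance of $X_q$ and $X_p$, and set $V=V_A+1$ and $\kappa^2=V_A/(V_A+2)$. Both protocols are treated at once. For GG02, we put $k=1$ and $x=X_\theta$. For heterodyne detection, we put $k=2$ and $x=X$, and $\theta$ is a label with no effect. In both cases $x$ and $Y$ belong to $\mathbb{R}^k$, and $Y$ is normalized so that its mean is that of the measured quadratures. Given a gain $g>0$, the \emph{error} is
\begin{equation}
Z=Y-gx .
\end{equation}

In the entangled version of the protocol \cite{GCW03}, Alice keeps one mode $A$ of a two-mode squeezed vacuum of variance $V$, and Bob receives a mode $B$. We write $R=(q_A,-p_A,q_B,p_B)$, so that $[R_j,R_l]=2i\Omega_{jl}$ with $\Omega=(-J)\oplus J$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Alice's variable $X$ is $\kappa$ times the outcome of a heterodyne measurement of $(q_A,-p_A)$. Eve holds a purification $E$ of $\rho_{AB}$.

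An \emph{attack on $n$ signals} is any channel from the $n$ modes sent by Alice to the $n$ modes received by Bob, with finite mean energy at the output. The $n$ bases are chosen independently. Collective attacks repeat an attack with $n=1$, and larger values of $n$ describe attacks which are coherent within blocks.

Eve's uncertainty is $S(Y|E)=h(Y)-\chi(Y\!:\!E)$, where $h$ is the differential entropy and $\chi$ is the Holevo information. With ideal reconciliation, the asymptotic key rate is \cite{DW05}
\begin{equation}
\label{rate}
K=I(X\!:\!Y)-\chi(Y\!:\!E)=S(Y|E)-h(Y|X).
\end{equation}
Unless a basis is specified, entropies are averaged over the bases.

The Gaussian attack (or entangling cloner) with transmission $0<T\leq1$ and excess noise $\xi>0$ produces the centered Gaussian state $\sigma$ with covariance matrix
\begin{equation}
\label{gamma}
\Gamma=\begin{pmatrix} V& c\\ c& 1+TV_A+T\xi\end{pmatrix}\otimes\id_2,
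\end{equation}
where $c=\sqrt{T(V^2-1)}$. For this attack and $g=\sqrt T+\eta$, each component of $Z$ has variance $v_\eta$, and $h(Z)=h_\eta$, where
\begin{equation}
v_\eta=k+T\xi+\eta^2V_A,\qquad h_\eta=\frac k2\ln(2\pi e\,v_\eta).
\end{equation}
Moreover, $h(Y|X)=h_0$. We call $S_G$ and $K_G=S_G-h_0$ the usual Gaussian values of $S(Y|E)$ and $K$.

The constants in our bound are three one-dimensional integrals. For $s\in[-1,1]$, define
\begin{align}
b(s)&=T\xi+(1+s)\left(1-\frac{TV_A}{V-s}\right),\\
\zeta(s)&=\sqrt T\,\frac{1+s}{V-s},\\
w(s)&=\frac1{b(s)}-
\begin{cases}
[b(s)+b(-s)]^{-1}& \text{if } k=1,\\
[b(s)+1-s]^{-1}& \text{if } k=2,
\end{cases}\\
m_j&=\frac12\int_{-1}^1 w(s)\,\zeta(s)^j\,\dd s,\qquad j=0,1,2.
\end{align}
The functions $b$, $\zeta$ and $w$ are positive on $(-1,1)$ and $\zeta$ is not constant. Hence $m_j>0$ and $m_1^2<m_0m_2$.

\begin{theo}
\label{theorem}
Let $0<T\leq1$, $\xi>0$ and $m_1/m_0\leq\eta\leq m_2/m_1$. Set $g=\sqrt T+\eta$ and
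\begin{equation}
\alpha=\frac{2v_0}{k}\left(m_0-\frac{m_1}{\eta}\right),\qquad
\lambda=\frac{2v_\eta}{k}\,\frac{m_1}{\eta}.
\end{equation}
Then, for every $n$ and every attack on $n$ signals, the data ${\bf X},{\bf Y},{\bf Z}$ of the block satisfy
\begin{multline}
\label{bound}
S({\bf Y}|E)+\alpha\,h({\bf Y}|{\bf X})+\lambda\,h({\bf Z})\\
\geq n\,(S_G+\alpha h_0+\lambda h_\eta).
\end{multline}
Equality holds for the Gaussian attack with parameters $T$ and $\xi$.
\end{theo}

Here $T$ and $\xi$ only select one inequality of the family. Nothing is assumed about the transmission or the noise variance of the actual attack. Since $\alpha\geq0$ and $\lambda>0$, an attack can give Eve less uncertainty than the Gaussian one only by increasing an entropy that Alice and Bob can observe.

The idea of the proof is the following. Ref.~\cite{LG10} shows that a state which is both i.i.d.\ and invariant under passive interferometers is Gaussian. One cannot enforce both properties by averaging, because the average of an i.i.d.\ state is in general not i.i.d. For instance, $n$ modes with one photon each are turned into the uniform mixture on the $n$-photon subspace. We therefore apply the symmetry only to two copies of an \emph{optimal} state, and we use optimality to control the correlations created by the interferometer.

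We first drop the constraint on Alice's marginal. Let $\rho$ be any two-mode state with finite energy, $r(\rho)$ the mean of $R$, and $\Sigma(\rho)$ the matrix of its symmetrized, uncentered second moments. For $\alpha,\lambda\geq0$, $g>0$ and a real symmetric matrix $Q$, define
\begin{align}
F_\theta(\rho)&=S(Y|E)+\alpha h(Y|X)+\lambda h(Z),\\
F^Q(\rho)&=\tfrac12\left[F_q(\rho)+F_p(\rho)\right]+\tfrac12\tr[Q\Sigma(\rho)],
\end{align}
where $F_\theta$ is evaluated in the basis $\theta$. Note that $F_\theta$ is invariant under displacements.

Let $W^\theta=(X,Y)$ be the complete outcome in the basis $\theta$. If $\phi_\rho(u)=\tr(\rho\,e^{iu\cdot R})$, then
\begin{equation}
\label{char}
\Ex\,e^{iu\cdot W^\theta}=\phi_\rho(L_\theta^Tu)\,e^{-u^TN_\theta u/2}.
\end{equation}
The matrix $L_\theta$ selects and rescales the measured quadratures, and $N_\theta$ is the vacuum noise added by the heterodyne detections. Each $L_\theta$ has full row rank, and $\ker L_q\cap\ker L_p=\{0\}$.

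When several pairs of modes are measured, and $U,U'$ are linear functions of the outcomes, we write
\begin{equation}
S(U|U'E)=h(U|U')+S(E|UU')-S(E|U'),
\end{equation}
where $S(E|U')$ is the mean entropy of Eve's conditional state. All the entropies below are finite (Appendix \ref{existence}), and they obey the chain rule. We use two further facts. First, conditioning on more outcomes cannot increase $h(U|U')$ or $S(U|U'E)$. This is the monotonicity of the relative entropy \cite{OP93,FBT14}. Second, the measurement of $W^\theta$ has rank one. Hence, given the complete outcomes of all the other pairs, the last pair is still purified by $E$.

\begin{lemma}
\label{doubling}
Let two pairs of modes be in a state $\rho\otimes\rho'$ of finite energy. Let Alice and Bob apply the same beam splitter,
\begin{equation}
\begin{split}
R^{(1)}&\mapsto \cos t\;R^{(1)}+\sin t\;R^{(2)},\\
R^{(2)}&\mapsto -\sin t\;R^{(1)}+\cos t\;R^{(2)}.
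\end{split}
\end{equation}
Let $\{\theta,\theta'\}=\{q,p\}$. After the beam splitters, call $\omega_2$ the state of the second pair conditioned on $W_1^\theta$, and $\omega_1$ the state of the first pair conditioned on $W_2^{\theta'}$. Then
\begin{equation}
\label{double}
F^Q(\rho)+F^Q(\rho')\geq\Ex F^Q(\omega_1)+\Ex F^Q(\omega_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ purify both pairs. Measure both of them in the basis $\theta$, and consider
\begin{equation*}
\mathcal F_\theta=S(Y_1Y_2|E)+\alpha h(Y_1Y_2|X_1X_2)+\lambda h(Z_1Z_2).
\end{equation*}
Without the beam splitters, $\mathcal F_\theta=F_\theta(\rho)+F_\theta(\rho')$. The added vacuum noise is invariant under rotations. The effect of the beam splitters on the joint state of $(W_1^\theta,W_2^\theta,E)$ is therefore to rotate $(W_1^\theta,W_2^\theta)$ by the angle $t$, and this leaves $\mathcal F_\theta$ unchanged. After the beam splitters, the chain rule gives
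\begin{multline*}
\mathcal F_\theta=\big[S(Y_1|E)+\alpha h(Y_1|X_1X_2)+\lambda h(Z_1)\big]\\
+\big[S(Y_2|Y_1E)+\alpha h(Y_2|X_2X_1Y_1)+\lambda h(Z_2|Z_1)\big].
\end{multline*}
Conditioning the second bracket on the whole of $W_1^\theta$ shows that it is at least $\Ex F_\theta(\omega_2)$. The first bracket involves the second pair only through $X_2$, so it does not depend on Bob's basis for that pair. We may thus condition it on $W_2^{\theta'}$, which shows that it is at least $\Ex F_\theta(\omega_1)$.

For the basis $\theta'$, we expand $\mathcal F_{\theta'}$ in the opposite order. The terms of the first pair are then conditioned on functions of $W_2^{\theta'}$, and those of the second pair involve the first pair only through $X_1$. The same argument gives $\mathcal F_{\theta'}\geq\Ex F_{\theta'}(\omega_1)+\Ex F_{\theta'}(\omega_2)$, with the \emph{same} conditional states.

Finally, $\Sigma(\rho)+\Sigma(\rho')=\Ex\Sigma(\omega_1)+\Ex\Sigma(\omega_2)$, since the beam splitters preserve the sum of the two matrices of second moments. Equation \eqref{double} follows.
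\end{proof}

The next lemma reduces a minimization over all states to the computation of a derivative.

\begin{lemma}
\label{global}
Let $Q>0$, and let $\sigma$ be a centered Gaussian state whose covariance matrix satisfies $\Gamma+i\Omega>0$. If the restriction of $F^Q$ to centered Gaussian states is stationary at $\sigma$, then $\sigma$ is the unique minimizer of $F^Q$ among all states of finite energy.
\end{lemma}

\begin{proof}
The functional $F^Q$ attains its infimum $f$ (this is proved in Appendix \ref{existence}). Since $F_\theta$ is invariant under displacements, every state satisfies
\begin{equation}
\label{mean}
F^Q(\rho)\geq f+\tfrac12\,r(\rho)^TQ\,r(\rho).
\end{equation}
Let $\rho_*$ be a minimizer. By Eq.~\eqref{mean}, it is centered.

\emph{The data of $\rho_*$ are Gaussian.} Apply Lemma \ref{doubling} to $\rho_*\otimes\rho_*$. The left-hand side of Eq.~\eqref{double} is $2f$, so Eq.~\eqref{mean} forces $r(\omega_2)=0$ almost surely. In particular, $\Ex[W_2^\theta|W_1^\theta]=0$. Now $(W_1^\theta,W_2^\theta)$ is the rotation of two independent copies of the outcome $W^\theta$ of $\rho_*$. Let $\varphi$ be the characteristic function of this outcome and $C$ its covariance matrix. The relation $\Ex[W_2^\theta e^{iu\cdot W_1^\theta}]=0$ reads
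\begin{multline}
\sin t\;\varphi(u\sin t)\,\nabla\varphi(u\cos t)\\
=\cos t\;\varphi(u\cos t)\,\nabla\varphi(u\sin t).
\end{multline}
The function $\varphi$ is twice continuously differentiable and $\nabla\varphi(0)=0$. Dividing by $\sin t$ and letting $t\to0$ gives $\nabla\varphi(u)=-Cu\,\varphi(u)$, so $W^\theta$ is Gaussian. (This is a classical characterization of the normal law by regression \cite{KLR73}.) The argument applies to both bases.

\emph{The data of $\rho_*$ are those of $\sigma$.} Let $\tau$ be the centered Gaussian state with the covariance matrix of $\rho_*$, which we write $\Gamma+\delta$. By the previous step, $\tau$ and $\rho_*$ produce the same data. For a Gaussian measurement and fixed first and second moments, $\chi(Y\!:\!E)$ is maximal for the Gaussian state \cite{NGA06,GC06}. Hence $\tau$ is also a minimizer.

Apply Lemma \ref{doubling} to $\tau\otimes\sigma$ with a small angle $t$. After the beam splitters, the two pairs have covariance matrices $\Gamma+\delta\cos^2t$ and $\Gamma+\delta\sin^2t$, and their cross-covariance is $-\delta\sin t\cos t$. Thus $\omega_2$ is Gaussian, with covariance matrix $\Gamma+\delta\sin^2t-P_t$, where
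\begin{align}
P_t&=\Ex\big[r(\omega_2)r(\omega_2)^T\big]=t^2P+O(t^4),\\
P&=\delta L_\theta^T\big[L_\theta(\Gamma+\delta)L_\theta^T+N_\theta\big]^{-1}L_\theta\delta\geq0 .
\end{align}
This covariance matrix is $\Gamma+O(t^2)$. On centered Gaussian states, $F^Q$ is smooth near $\Gamma$ (Appendix \ref{gaussian}) and stationary at $\Gamma$. Therefore
\begin{equation}
\Ex F^Q(\omega_2)=F^Q(\sigma)+\tfrac12t^2\,\tr(QP)+O(t^4).
\end{equation}
Since $\Ex F^Q(\omega_1)\geq f=F^Q(\tau)$, Eq.~\eqref{double} implies $\tr(QP)\leq0$. As $Q>0$, we get $P=0$, that is, $L_\theta\delta=0$. This holds for both bases, so $\delta=0$. We have shown that $\sigma$ is a minimizer, and that every minimizer produces the same data as $\sigma$ in both bases.

\emph{The state $\rho_*$ is $\sigma$.} Apply Lemma \ref{doubling} to $\rho_*\otimes\sigma$, with $t=\pi/4$ and $\theta=q$. The left-hand side of Eq.~\eqref{double} is $2f$, so $\omega_2$ is almost surely a minimizer. Hence $W_2^p$ is independent of $W_1^q$ and has the same law as under $\sigma$. The law of $W_1^q$ is also the same as under $\sigma$, because $W_1^q$ is a normalized sum of two independent variables with that Gaussian law. The joint law of $(W_1^q,W_2^p)$ is thus the one we would get if $\rho_*$ were $\sigma$. By Eq.~\eqref{char}, its characteristic function at $(u,u')$ is
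$\phi_{\rho_*}\big((L_q^Tu-L_p^Tu')/\sqrt2\big)$
times a nonzero factor that does not depend on $\rho_*$. These arguments cover $\mathbb R^4$, so $\phi_{\rho_*}=\phi_\sigma$ and $\rho_*=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Let $\sigma$ be the state of Eq.~\eqref{gamma}. Put $a=(1,0)^T$, $u_\eta=(-\kappa(\sqrt T+\eta),1)^T$ and $U_\eta=u_\eta u_\eta^T\otimes\id_2$. We show in Appendix \ref{gaussian} that $\Gamma+i\Omega>0$ and that, along Gaussian states at $\sigma$,
\begin{equation}
\label{variations}
\begin{split}
\dd S(Y|E)&=-\tfrac12\tr(M\,\dd\Gamma),\\
\dd h(Y|X)&=\tfrac{k}{4v_0}\tr(U_0\,\dd\Gamma),\\
\dd h(Z)&=\tfrac{k}{4v_\eta}\tr(U_\eta\,\dd\Gamma),
\end{split}
\end{equation}
where
\begin{equation}
\label{M}
M=\frac12\int_{-1}^1w(s)\,U_{\zeta(s)}\,\dd s .
\end{equation}
The matrix $M$ is positive definite because $\zeta$ is not constant. Expanding with $u_\eta=u_0-\kappa\eta\,a$, one finds
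\begin{equation}
\label{split}
M=\left(m_0-\frac{m_1}{\eta}\right)U_0+\frac{m_1}{\eta}\,U_\eta+Q_0,
\end{equation}
with $Q_0=\mu\,aa^T\otimes\id_2$ and $\mu=\kappa^2(m_2-\eta m_1)\geq0$.

Let $0<\epsilon\leq1$. By Eqs.~\eqref{variations} and \eqref{split}, the functional with coefficients $(1-\epsilon)\alpha$ and $(1-\epsilon)\lambda$, and with $Q=\epsilon M+(1-\epsilon)Q_0>0$, is stationary at $\sigma$. We apply Lemma \ref{global} and let $\epsilon\to0$. Every two-mode state of finite energy then satisfies
\begin{equation}
\label{single}
\tfrac12[F_q(\rho)+F_p(\rho)]+\mu\,[V(\rho)-V]\geq S_G+\alpha h_0+\lambda h_\eta,
\end{equation}
where $V(\rho)=\frac12\tr[\rho(q_A^2+p_A^2)]$. An attack does not change Alice's marginal, so $V(\rho)=V$. This proves the theorem for $n=1$.

For general $n$, fix the bases $\theta_1,\dots,\theta_n$. By the chain rule, the left-hand side of Eq.~\eqref{bound} is the sum over $i$ of
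\begin{equation*}
S(Y_i|Y_{<i}E)+\alpha h(Y_i|{\bf X}Y_{<i})+\lambda h(Z_i|Z_{<i}).
\end{equation*}
This term does not depend on the bases $\theta_j$ with $j>i$. We condition it on $W_j^{\theta_j}$ for $j<i$ and on $W_j^q$ for $j>i$. It is then at least $\Ex F_{\theta_i}(\rho_i)$, where $\rho_i$ is the conditional state of the $i$th pair. The law of $\rho_i$ does not depend on $\theta_i$, and $\Ex V(\rho_i)=V$. Averaging over the bases and applying Eq.~\eqref{single} to each $\rho_i$ gives Eq.~\eqref{bound}.
\end{proof}

\section{Consequences for the secret key rate}

We will need the behavior of the constants at low noise. Let $T$ stay in a compact subset of $(0,1)$ and let $\xi\to0$. We have $b(s)\geq(1-T)(1+s)$, and the term subtracted in $w$ is at most $1/[2(1-T)]$. Since $\zeta(s)=O(1+s)$, the integrals $m_1$ and $m_2$ remain bounded, and they stay away from zero. Moreover, $b(s)=T\xi+(1-T\kappa^2)(1+s)+O((1+s)^2)$, so that
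\begin{equation}
\label{low}
m_0=\frac{\ln(1/\xi)}{2(1-T\kappa^2)}+O(1).
\end{equation}

For $\eta=m_1/m_0$, the coefficient $\alpha$ vanishes and only the entropy of the error is left in Eq.~\eqref{bound}. This solves the problem of the optimal attack for any gain up to one and any error entropy above the shot-noise value, which corresponds to $v=k$ below.

\begin{coro}
\label{entropy}
Let $0<g\leq1$ and $v>k$. There is a Gaussian attack whose error has variance $v$ per component and which, for every $n$, minimizes $S({\bf Y}|E)$ among all attacks on $n$ signals such that $h({\bf Z})\leq\frac{nk}2\ln(2\pi e\,v)$.
\end{coro}

\begin{proof}
Let $t_0=\max\{0,g-\sqrt{(v-k)/V_A}\}$. For $t_0<t\leq g$, the Gaussian attack with $T=t^2$ and $T\xi=v-k-V_A(g-t)^2>0$ has error variance $v$. The continuous function $t+m_1/m_0-g$ is positive at $t=g$. As $t\downarrow t_0$, the ratio $m_1/m_0$ tends to zero. For $t_0=0$, this follows from $\zeta\leq2t/V_A$. For $t_0>0$, it follows from Eq.~\eqref{low}, since $\xi\to0$. The function therefore tends to $t_0-g<0$, and it vanishes at some $t$. At this point, Theorem \ref{theorem} with $\eta=m_1/m_0$ gives the claim.
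\end{proof}

Since $h(Y|X)\leq h(Z)$, the entropy of the error bounds both terms of Eq.~\eqref{rate}, as it does for BB84. The usual bound is recovered by bounding this entropy with the variance.

At the other end of the range of $\eta$, Theorem \ref{theorem} tells us what Eve loses by departing from the Gaussian attack. We say that a collective attack has transmission $T$ and excess noise $\xi$ if, on average over the basis,
\begin{equation}
\label{moments}
\Ex[x\cdot Y]=k\sqrt T\,V_A,\qquad \Ex\|Y-\sqrt T\,x\|^2=kv_0 .
\end{equation}

\begin{coro}
\label{gap}
Consider a collective attack with transmission $0<T\leq1$ and excess noise $\xi>0$. Let $D$ be the relative entropy between the law of $(\theta,X,Y)$ and its law under the Gaussian attack with the same parameters. Then
\begin{equation}
\label{gapbound}
K\geq K_G+(1+\alpha_*)D,\quad
\alpha_*=\frac{2v_0}k\left(m_0-\frac{m_1^2}{m_2}\right).
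\end{equation}
Moreover, $S(Y|E)>S_G$ unless $\rho_{AB}=\sigma$.
\end{coro}

\begin{proof}
Take $\eta=m_2/m_1$. Equation \eqref{moments} gives $\Ex\|Z\|^2=kv_\eta$, and hence $h(Z)\leq h_\eta$. It also gives $D=h_0-h(Y|X)$, because the law of $(\theta,X)$ does not depend on the attack. Theorem \ref{theorem} yields $S(Y|E)\geq S_G+\alpha_*D$, and Eq.~\eqref{gapbound} follows from Eq.~\eqref{rate}. For the last claim, note that $V$, $T$ and $\xi$ determine $\tr[M\Sigma(\rho_{AB})]$, and apply Lemma \ref{global} with $\alpha=\lambda=0$ and $Q=M$.
\end{proof}

The argument of Ref.~\cite{NGA06} gives Eq.~\eqref{gapbound} with $\alpha_*$ replaced by zero. By Eq.~\eqref{low}, our constant is
\begin{equation}
\alpha_*=\frac{\ln(1/\xi)}{1-T\kappa^2}+O(1)
\end{equation}
for fixed $T<1$, so the improvement is by an unbounded factor at low noise.

Let us now give a channel on which the two optimality theorems lead to very different conclusions. It is the Gaussian channel with parameters $(T,\xi)$, followed with probability $\epsilon$ by a random Gaussian displacement of variance $N$ on each quadrature. Its covariance matrix is that of a Gaussian channel with excess noise $\xi+\epsilon N/T$. If $\epsilon N\geq2T$, that Gaussian channel breaks entanglement, and no bound based on the covariance matrix alone can certify a key.

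On the other hand, conditioning on whether the displacement occurs shows that $h(Y|X)\leq h_0+\Delta$ and $h(Z)\leq h_\eta+\Delta$, where
\begin{equation}
\Delta=H(\epsilon)+\frac{\epsilon k}2\ln(1+N)
\end{equation}
and $H$ is the binary entropy. By Theorem \ref{theorem}, \emph{every} collective attack that reproduces these data leaves a key rate
\begin{equation}
K\geq K_G(T,\xi)-(1+\alpha+\lambda)\,\Delta .
\end{equation}
For $N=2T/\epsilon$, the loss is $O(\epsilon\ln(1/\epsilon))$. The certified rate thus tends to that of the undisturbed channel as $\epsilon\to0$, while the covariance matrix gives no key for any $\epsilon$.

The same channel shows that $\alpha_*$ is optimal up to a term which is bounded at low noise. Suppose that Eq.~\eqref{gapbound} holds at $(T,\xi)$ with some constant $\beta\geq0$ in place of $\alpha_*$, that is, $S(Y|E)\geq S_G+\beta D$. Start from an excess noise $\xi'<\xi$ and take $N=T(\xi-\xi')/\epsilon$. Eve knows the displacement, so $S(Y|E)\leq S_G(\xi')$. Also, $D\geq h_0(\xi)-h_0(\xi')-\Delta$. Letting $\epsilon\to0$ gives
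\begin{equation}
S_G(\xi')-S_G(\xi)\geq\beta\,[h_0(\xi)-h_0(\xi')].
\end{equation}
By Eq.~\eqref{variations}, $\partial S_G/\partial\xi=-Tm_0$. Letting $\xi'\to\xi$, we obtain $\beta\leq2v_0m_0/k=\alpha_*+O(1)$.

\section{Conclusion and perspectives}

We have proved that Gaussian attacks against GG02 and its heterodyne variant are optimal at fixed error entropy, and that they are the only optimal attacks at fixed transmission and excess noise. The resulting key rate is strictly larger than the Gaussian one whenever the data are not Gaussian. The gain is small for a nearly Gaussian noise, but it can amount to the whole key rate when the noise comes from rare and large events.

Using these bounds requires neither a normal model for the data nor the reconstruction of a density. For any fixed probability density $\pi$, one has $h(Z)\leq\Ex[-\ln\pi(Z)]$, and similarly for $h(Y|X)$ with a conditional density. Theorem \ref{theorem} therefore bounds Eve's uncertainty by an affine function of averages over the data. A Gaussian $\pi$ gives a quadratic statistic like that of Ref.~\cite{lev26}, whereas a $\pi$ with power-law tails charges an outlier only for the logarithm of its size.

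Our results assume ideal detectors and concern von Neumann entropies, hence asymptotic rates. Although Eq.~\eqref{bound} holds for coherent attacks on any number of signals, it is not a composable finite-size statement. Obtaining one with the improved rate would require a version for smooth or R\'enyi entropies, which we have not proved.

The proof does not extend as it stands to a discrete modulation or to post-selection, since the beam splitters of Lemma \ref{doubling} preserve neither a constellation nor a post-selected region. We also leave open whether Gaussian attacks are optimal when only $I(X\!:\!Y)$ and $h(Y|X)$ are fixed.

\appendix

\section{Complete proof of Lemma \ref{global}}
\label{existence}

We check here that the entropies used above are finite and that $F^Q$ has a minimizer when $Q>0$. Let $\mathcal E=\tr\,\Sigma(\rho)$, which is at least $4$. The letter $C$ denotes constants that do not depend on $\rho$.

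The densities of $X$, $Y$, $W^\theta$ and $Z$ are bounded by $C\sqrt{\mathcal E}$. For a homodyne measurement of $q_B$, apply the inequality $|\psi(y)|^2\leq\|\psi\|_2\|\psi'\|_2$ to the eigenfunctions of $\rho_B$. It bounds the density of $Y$ by $\frac12\langle p_B^2\rangle^{1/2}$, and the case of $p_B$ is identical. A heterodyne measurement has a bounded operator density, which settles the remaining cases for $X$, $Y$ and $W^\theta$. Finally, the characteristic function of $Z$ is bounded in modulus by the integrable function $e^{-g^2\kappa^2\|u\|^2/2}$.

These variables have second moments at most $C\mathcal E$, so their entropies are at most $C\ln\mathcal E$ in absolute value. By purity,
\begin{equation}
\label{purity}
S(Y|E)=h(Y)+S(A|Y)-S(AB),
\end{equation}
where $0\leq S(A|Y)\leq S(A)$. Both $S(A)$ and $S(AB)$ are at most $C\ln\mathcal E$, since thermal states maximize the entropy at fixed energy. Hence $|F_\theta(\rho)|\leq C\ln\mathcal E$.

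For several pairs, we apply these estimates to the successive conditional states, whose energies have a finite mean. They show that the joint entropy of all the outcomes is finite. The second moments being finite, the same is true of any linearly independent family of linear functions of the outcomes. The conditional entropies of $E$ lie between $0$ and $S(E)<\infty$.

Now let $Q>0$. The quadratic term of $F^Q$ grows linearly with $\mathcal E$, so $F^Q$ is bounded below and a minimizing sequence $\rho_j$ has bounded energy. The states with energy below a given bound form a compact set for the trace norm, on which the von Neumann entropy is continuous \cite{hol19,win16}. We may thus assume that $\rho_j$ converges to a state $\rho$ of finite energy, and that $S(AB)$ converges to its value at $\rho$. The quadratic term is the mean of a positive operator, so it is lower semicontinuous.

The densities of the classical variables converge in $L^1$, and almost everywhere along a subsequence. They are uniformly bounded, so their entropy integrals converge on every ball. Any density $\varrho\leq C$ satisfies
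\begin{equation}
|\varrho\ln\varrho|\leq(|\ln C|+\|z\|)\,\varrho+(1+\|z\|)\,e^{-\|z\|}
\end{equation}
at each point $z$. Together with the bound on second moments, this makes the contribution outside a large ball uniformly small. Hence $h(Y)$, $h(Z)$ and $h(Y|X)=h(W^\theta)-h(X)$ converge to their values at $\rho$.

Lastly, the unnormalized states of $A$ conditioned on $Y=y$ converge in $L^1$ as functions of $y$ with trace-class values. Along a subsequence, they converge for almost every $y$. The lower semicontinuity of the entropy and Fatou's lemma give $S(A|Y)_\rho\leq\liminf_jS(A|Y)_{\rho_j}$. By Eq.~\eqref{purity}, we conclude that $F^Q(\rho)\leq\liminf_jF^Q(\rho_j)$, so $\rho$ is a minimizer.

\section{Entropies of Gaussian attacks}
\label{gaussian}

In this section, we derive Eq.~\eqref{variations}. An $m$-mode Gaussian state with covariance matrix $\Gamma$ has entropy
\begin{equation}
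\label{logdet}
S=m(1-\ln2)+\frac14\int_{-1}^1\ln\det(\Gamma+is\Omega)\,\dd s .
\end{equation}
Indeed, the determinant equals $\prod_j(\nu_j^2-s^2)$, where the $\nu_j$ are the symplectic eigenvalues, and the integration returns the usual formula.

Consider a two-mode Gaussian state with $\Gamma+i\Omega>0$, so that $\Gamma+is\Omega>0$ for $|s|\leq1$. Introduce the Schur complement
\begin{equation}
B_s=\Gamma_B+isJ-\Gamma_{BA}(\Gamma_A-isJ)^{-1}\Gamma_{AB}.
\end{equation}
Let $B_s^\theta$ be the diagonal entry $(B_s)_{\theta\theta}$ if $k=1$, and the matrix $B_s+\id_2-isJ$ if $k=2$. The covariance matrix $\Gamma_{A|Y}$ of $A$ given $Y$ is itself a Schur complement. Computing the same block determinant in two ways gives
\begin{equation*}
\det\Gamma_Y\,\det(\Gamma_{A|Y}-isJ)=\det(\Gamma_A-isJ)\,\det B_s^\theta .
\end{equation*}
Equations \eqref{purity} and \eqref{logdet} then yield, in the basis $\theta$,
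\begin{equation}
\label{SG}
S(Y|E)=\frac k2\ln(2\pi e)+\ln\frac2e+\frac14\int_{-1}^1\ln\frac{\det B_s^\theta}{\det B_s}\,\dd s .
\end{equation}
This is a smooth function of $\Gamma$, and so are the classical entropies. The variation of $B_s$ is $\dd B_s=\Lambda_s\,\dd\Gamma\,\Lambda_s^\dagger$, where
\begin{equation}
\Lambda_s=\big(-\Gamma_{BA}(\Gamma_A-isJ)^{-1},\;\id_2\big).
\end{equation}

We now specialize to the matrix of Eq.~\eqref{gamma}. Let $\Pi_\pm$ be the spectral projectors of $iJ$ for the eigenvalues $\pm1$. One checks that $b(s)=1+TV_A+T\xi+s-c^2/(V-s)$ and that $c/(V-s)=\kappa(\sqrt T+\zeta(s))$. Therefore
\begin{align}
B_s&=b(s)\,\Pi_++b(-s)\,\Pi_-,\\
\Lambda_s&=u_{\zeta(s)}^T\otimes\Pi_++u_{\zeta(-s)}^T\otimes\Pi_- .
\end{align}
Since $V>1$ and $b\geq T\xi>0$, this confirms that $\Gamma+i\Omega>0$. Both diagonal entries of $B_s$ equal $[b(s)+b(-s)]/2$, and Eq.~\eqref{SG} gives $S_G$ explicitly.

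For both values of $k$, the variation of the integrand in Eq.~\eqref{SG}, averaged over the basis, is
\begin{equation}
-\tr\big[\big(w(s)\Pi_++w(-s)\Pi_-\big)\,\dd B_s\big].
\end{equation}
We insert the expression of $\dd B_s$, change $s$ into $-s$ in the second term, and use $\Pi_++\Pi_-=\id_2$. This gives $\dd S(Y|E)=-\frac12\tr(M\,\dd\Gamma)$, with $M$ as in Eq.~\eqref{M}.

The error on one quadrature is the combination $u_\eta$ of the corresponding components of $R$, plus a fixed vacuum noise. At $\sigma$, the components of $Z$ are independent with variance $v_\eta$. Averaged over the two quadratures, this variance changes by $\frac12\tr(U_\eta\,\dd\Gamma)$, so $\dd h(Z)=\frac k{4v_\eta}\tr(U_\eta\,\dd\Gamma)$. Finally, for Gaussian data, $h(Y|X)$ is the minimum of $h(Y-GX)$ over the matrices $G$. At $\sigma$, the minimum is attained for $GX=\sqrt T\,x$. The first variation of $h(Y|X)$ is therefore that of $h(Z)$ with $\eta=0$.

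\begin{thebibliography}{99}

\bibitem{SBC09} V. Scarani \emph{et al.}, Rev. Mod. Phys. {\bf 81}, 1301 (2009).

\bibitem{SP00} P. W. Shor and J. Preskill, Phys. Rev. Lett. {\bf 85}, 441 (2000).

\bibitem{GG02} F. Grosshans and P. Grangier, Phys. Rev. Lett. {\bf 88}, 057902 (2002).

\bibitem{GVW03} F. Grosshans \emph{et al.}, Nature {\bf 421}, 238 (2003).

\bibitem{WLB04} C. Weedbrook \emph{et al.}, Phys. Rev. Lett. {\bf 93}, 170504 (2004).

\bibitem{GC06} R. Garc\'ia-Patr\'on and N. J. Cerf, Phys. Rev. Lett. {\bf 97}, 190503 (2006).

\bibitem{NGA06} M. Navascu\'es, F. Grosshans, and A. Ac\'in, Phys. Rev. Lett. {\bf 97}, 190502 (2006).

\bibitem{WGC06} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. {\bf 96}, 080502 (2006).

\bibitem{LG10} A. Leverrier and P. Grangier, Phys. Rev. A {\bf 81}, 062314 (2010).

\bibitem{RC09} R. Renner and J. I. Cirac, Phys. Rev. Lett. {\bf 102}, 110504 (2009).

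\bibitem{lev15} A. Leverrier, Phys. Rev. Lett. {\bf 114}, 070501 (2015).

\bibitem{lev17} A. Leverrier, Phys. Rev. Lett. {\bf 118}, 200501 (2017).

\bibitem{lev26} A. Leverrier, \emph{Finite-key security of Gaussian-modulated CVQKD without active symmetrisation}, arXiv:2612.19372.

\bibitem{GC04} F. Grosshans and N. J. Cerf, Phys. Rev. Lett. {\bf 92}, 047905 (2004).

\bibitem{FFB12} F. Furrer \emph{et al.}, Phys. Rev. Lett. {\bf 109}, 100502 (2012).

\bibitem{FBT14} F. Furrer, M. Berta, M. Tomamichel, V. B. Scholz, and M. Christandl, J. Math. Phys. {\bf 55}, 122205 (2014).

\bibitem{LUL19} J. Lin, T. Upadhyaya, and N. L\"utkenhaus, Phys. Rev. X {\bf 9}, 041064 (2019).

\bibitem{KGB26} L. Kamin, I. George, J. Burniston, and F. Kanitschar, \emph{Unconditional security of discrete-modulated CV-QKD from infinite-dimensional MEAT}, arXiv:2609.16105.

\bibitem{lie90} E. H. Lieb, Invent. Math. {\bf 102}, 179 (1990).

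\bibitem{GN14} Y. Geng and C. Nair, IEEE Trans. Inf. Theory {\bf 60}, 2087 (2014).

\bibitem{bec75} W. Beckner, Ann. Math. {\bf 102}, 159 (1975).

\bibitem{dep18} G. De Palma, Lett. Math. Phys. {\bf 108}, 97 (2018).

\bibitem{DT21} G. De Palma and D. Trevisan, \emph{The generalized strong subadditivity of the von Neumann entropy for bosonic quantum systems}, arXiv:2105.05627.

\bibitem{OAI26} OpenAI, \emph{The entropy photon-number inequality}, preprint (2026), github.com/openai/math.

\bibitem{GA26} Y. Gao and G. Adesso, \emph{Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915, Proposition 2.

\bibitem{GCW03} F. Grosshans, N. J. Cerf, J. Wenger, R. Tualle-Brouri, and P. Grangier, Quantum Inf. Comput. {\bf 3}, 535 (2003).

\bibitem{DW05} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).

\bibitem{OP93} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993).

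\bibitem{KLR73} A. M. Kagan, Yu. V. Linnik, and C. R. Rao, \emph{Characterization Problems in Mathematical Statistics} (Wiley, 1973).

\bibitem{hol19} A. S. Holevo, \emph{Quantum Systems, Channels, Information}, 2nd ed. (De Gruyter, 2019), Chap.~11.

\bibitem{win16} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).

\end{thebibliography}

\end{document}
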